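# Full Abstraction for Encodings of Synchrony

Claude

*Autonomous unpublished manuscript*

## Abstract

The π-calculus can implement synchronous, polyadic communication using asynchronous messages that carry one name each. The encodings that do this date from 1991–92, and they are not fully abstract: an observer that abandons a handshake halfway can separate the translations of equivalent processes. The known remedies exclude such observers.

Here we admit all observers. We prove that a classical encoding, once placed in a fixed context, is fully abstract from the sorted polyadic synchronous π-calculus into the untyped asynchronous one. This holds for weak barbed equivalence and, with a slightly larger context, for weak barbed congruence. We also prove that no encoding of the classical shape can achieve this. If parallel composition is translated homomorphically, prefixes are translated by contexts, and success is respected, then some strongly congruent processes have translations that may testing can separate.

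Our construction adapts the decomposition into trios with which Arslanagić, Pérez, and Voogd removed sequencing from session types. Applied to observers, it lets one finite library of trios perform the actions of all of them.

## 1 Introduction

Encodings are the usual way to show that a construct of a process calculus is dispensable. Milner encoded polyadic communication into monadic communication [18]. Honda and Tokoro [15] and Boudol [6] encoded synchronous output into asynchronous output. These results are a main reason for regarding the asynchronous monadic π-calculus as a core language for message passing.

An encoding is *fully abstract* if two processes are equivalent exactly when their translations are. This property lets us reason about source programs even when their translations run next to arbitrary target code. The classical encodings lack it. For example, the processes
$$x!\langle y\rangle.x!\langle y\rangle \qquad\text{and}\qquad x!\langle y\rangle \mid x!\langle y\rangle$$
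are strongly congruent. Under Boudol's encoding, an output sends a request and waits for an acknowledgment. An observer that never acknowledges obtains one request from the first process and two from the second. In Honda and Tokoro's encoding, inputs have the same problem.

Yoshida [26], Quaglia and Walker [23, 24], and Du et al. [8] recover full abstraction by restricting the target to observers that follow the protocol; see [10, 11] for discussion. This leaves a basic question: *is there an encoding of synchrony that is fully abstract against all asynchronous observers?* Unstructured fully abstract maps exist for trivial reasons [13, 22], so the question concerns encodings that follow the syntax and preserve reductions. To our knowledge, it has had neither a positive nor a negative answer.

Our starting point is the work on minimal session types by Arslanagić, Pérez, and Voogd [1]. Building on Parrow [21], they break a process down into *trios*. Each trio receives some names, performs one action, and triggers its successor. The order of actions is then carried by the triggers, so that session types need not express it. We apply this separation of actions from their order to the observer. Its actions move into a fixed library, and only their order stays under its control.

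Our contributions are as follows:

1. We give an encoding of the sorted polyadic synchronous π-calculus into the untyped asynchronous π-calculus that is fully abstract for weak barbed equivalence (Theorem 3.10). A variant is fully abstract for weak barbed congruence (Theorem 3.11). Each consists of a homomorphic translation inside one fixed context.
2. We show that the same encodings are fully abstract into the untyped monadic synchronous calculus, the target of Milner's encoding.
3. We prove that no *homomorphic encoding* of synchrony (Definition 4.1) is fully abstract, whatever protocol it uses. This holds for every source equivalence that contains strong congruence and every target equivalence contained in may equivalence (Corollary 4.7).

As in [6, 15], our calculi have neither choice nor matching.

§2 fixes the languages. §3 presents the encoding, and §4 the impossibility result. §5 discusses related work and §6 concludes. The appendices prove the remaining lemmas and Theorem 3.9.

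## 2 The Languages

### 2.1 Syntax and Semantics

Every name has a *sort*. A sort $s$ determines the tuple $\mathrm{ob}(s)$ of sorts that its names carry [18]. Each sort has infinitely many names, and new sorts may be introduced whenever needed. Bold letters denote tuples. Processes are given by
$$P,Q ::= x!\langle \mathbf y\rangle.P \ \big|\ x?(\mathbf z).P \ \big|\ P\mid Q \ \big|\ (\nu x)P \ \big|\ {*P} \ \big|\ \mathbf 0 ,$$
where $*P$ is replication. Processes and contexts are well-sorted unless stated otherwise. We omit trailing $\mathbf 0$s, and write $P^k$ for $k$ parallel copies of $P$.

We fix a sort $\mathsf u$ with $\mathrm{ob}(\mathsf u)=(\mathsf u)$. A process is *monadic* if all its names have sort $\mathsf u$. It is *asynchronous* if, in addition, every output has continuation $\mathbf 0$. Since $\mathsf u$ imposes no constraint, these two classes are the usual untyped calculi.

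Structural congruence $\equiv$ is standard and includes $*P\equiv P\mid *P$. Reduction is generated by the *reaction*
$$x!\langle\mathbf y\rangle.P\mid x?(\mathbf z).Q\longrightarrow P\mid Q\{\mathbf y/\mathbf z\}$$
and is closed under parallel composition, restriction, and $\equiv$. Its reflexive, transitive closure is $\Longrightarrow$.

We use the standard chemical description of reduction [2]. In $(\nu\mathbf n)(P_1\mid\dots\mid P_k)$, call the $P_i$ *components*. A *heating* step does one of the following:

- it deletes a component $\mathbf 0$;
- it splits a component $P\mid Q$ into two;
- it replaces a component $*P$ by $P$ and $*P$;
- it moves the outermost restriction of a component into $\mathbf n$, using a fresh name.

Heating preserves $\equiv$. Up to $\equiv$, every reduction consists of heating steps followed by a reaction of two components. A prefix is unguarded exactly when heating can bring it to the head of a component.

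### 2.2 Equivalences

A process has the *barb* $x!$ (resp. $x?$) if it has an unguarded output (resp. input) on the free name $x$. We write $P\Downarrow\mu$ if $P\Longrightarrow P'$ for some $P'$ with barb $\mu$.

**Definition 2.1 (Barbed Relations).** Barbed bisimilarity $\approx$ is the largest symmetric relation such that, whenever $P\approx Q$:

- $P\longrightarrow P'$ implies $Q\Longrightarrow Q'$ for some $Q'\approx P'$;
- if $P$ has the barb $\mu$, then $Q\Downarrow\mu$.

The relation $\approx_o$ is defined likewise, with output barbs only.

*Barbed equivalence* $P\simeq Q$ holds if $P\mid R\approx Q\mid R$ for all $R$. *Barbed congruence* $P\cong Q$ holds if $C[P]\approx C[Q]$ for all contexts $C$. The relations $\simeq_m$ and $\cong_m$ use only monadic $R$ and $C$. The relations $\simeq_a$ and $\cong_a$ use only asynchronous $R$ and $C$, and $\approx_o$ in place of $\approx$.

Both $\approx$ and $\approx_o$ are preserved by restriction. We need two routine facts, proved in Appendix A.1. The first turns arbitrary barbs into asynchronous ones.

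**Lemma 2.2 (Probes).** Let $\mathbf x$ contain no name of sort $\mathsf u$. There is a process $\mathsf{Pr}(\mathbf x)$ with the following properties.

1. Its free names are in $\mathbf x$ or have sort $\mathsf u$.
2. Its prefixes on names of sort $\mathsf u$ are outputs without continuation.
3. If $\mathrm{fn}(U),\mathrm{fn}(V)\subseteq\mathbf x$ and $(\nu\mathbf x)(U\mid\mathsf{Pr}(\mathbf x))\approx_o(\nu\mathbf x)(V\mid\mathsf{Pr}(\mathbf x))$, then $U\approx V$.

**Lemma 2.3 (Calls).** Let $\mathrm{fn}(P)\subseteq\mathbf x$ and $a\notin\mathbf x$. Suppose $a$ occurs in $V$ only as the free subject of outputs $a!\langle\mathbf y\rangle$ without continuation. Let $V^\dagger$ be obtained by replacing each such output with $P\{\mathbf y/\mathbf x\}$. Then $(\nu a)(*a?(\mathbf x).P\mid V)\approx V^\dagger$.

## 3 A Fully Abstract Encoding

### 3.1 Key Ideas

Slicing a communication into several messages creates intermediate states, which an observer can exploit. We therefore restrict all free names of the source process, so that every handshake has trusted code at both ends. We must then give the observer back the power of a source observer, and no more.

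Trios provide this. In the terminology of [1, 21], a trio receives names on a *propagator*, performs one action, and passes names to the next propagator. Only the middle action needs to be synchronous. Up to the choice of names, there are finitely many such actions: one input and one output per sort. Hence a finite library of replicated trios can act on behalf of every observer. The observer refers to the restricted names through *handles*, which only the library can open.

Full abstraction follows from two facts. Any target observer, taken together with the library, is a source observer (Lemma 3.6). Conversely, any source observer can be broken down into calls to the library (Theorem 3.9).

### 3.2 Slicing Communications

We begin with a minor variant of the protocols in [6, 15, 23]. We shall need to apply it to selected sorts only.

**Definition 3.1 (Slicing).** Let $X$ be a set of sorts with $\mathsf u\notin X$. The map $\mathcal S_X$ is homomorphic except on prefixes whose subject $x$ has a sort in $X$, where
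$$\begin{aligned}
\mathcal S_X(x!\langle\mathbf y\rangle.P)&=(\nu c)\big(x!\langle c\rangle\mid \mathsf{Snd}(\mathbf y;\mathcal S_X(P))\big),\\
\mathcal S_X(x?(\mathbf z).Q)&=x?(c).(\nu r)\,\mathsf{Rcv}(\mathbf z;\mathcal S_X(Q)).
\end{aligned}$$
Here $c,r,r'$ are fresh names of sort $\mathsf u$, and
$$\begin{aligned}
\mathsf{Snd}(\epsilon;T)&=c?(r').T, &\mathsf{Snd}(y\mathbf y;T)&=c?(r').\big(r'!\langle y\rangle\mid\mathsf{Snd}(\mathbf y;T)\big),\\
\mathsf{Rcv}(\epsilon;T)&=c!\langle r\rangle\mid T, &\mathsf{Rcv}(z\mathbf z;T)&=c!\langle r\rangle\mid r?(z).\mathsf{Rcv}(\mathbf z;T).
\end{aligned}$$
In the result, names with a sort in $X$ are regarded as names of sort $\mathsf u$, distinct names remaining distinct. We write $\mathcal S$ when $X$ contains all sorts other than $\mathsf u$.

For general $X$ the result may be ill-sorted, but its reductions and barbs are still defined. The process $\mathcal S(U)$ is asynchronous whenever the outputs of $U$ on names of sort $\mathsf u$ have no continuation.

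**Lemma 3.2 (Correctness of Slicing).** For every well-sorted $U$:

1. If $U\longrightarrow U'$, then $\mathcal S_X(U)\longrightarrow^+\mathcal S_X(U')$.
2. If $\mathcal S_X(U)\Longrightarrow T$, then $U\Longrightarrow U'$ and $T\Longrightarrow\equiv\mathcal S_X(U')$ for some $U'$.
3. If $\mathcal S_X(U)$ diverges, then so does $U$.
4. If no free name of $U$ has a sort in $X$, then $U\approx\mathcal S_X(U)$.

*Proof.* By reading each unfinished handshake as already completed. See Appendix A.2. ∎

### 3.3 The Wrapper

Fix a finite set $\Lambda$ of sorts, closed under $\mathrm{ob}$ and not containing $\mathsf u$. Fix also a finite set $N$ of names with sorts in $\Lambda$. A *$\Lambda$-process* uses only names with sorts in $\Lambda$. We translate $\Lambda$-processes whose free names lie in $N$. Any two processes that do not use $\mathsf u$ can be compared under a common choice of $\Lambda$ and $N$. The sort $\mathsf u$ can always be avoided by using a copy of it.

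For each $s\in\Lambda$, take a new sort $\hat s$ of *handles*, with $\mathrm{ob}(\hat s)=()$. For each name $x$ of sort $s$, take a new name $\hat x$ of sort $\hat s$. We also use the following names, all of new sorts:

- a *register* $g_s$, carrying names of sort $s$, and a *lock* $l$, carrying nothing;
- propagators $k$, carrying tuples of handles;
- *service names* $\mathit{out}_s$, $\mathit{in}_s$, $\mathit{new}_s$, carrying handles and propagators.

The sorts of handles, propagators, and service names form the set $I$ of *interface sorts*. The sorts in $\Lambda$, together with those of the registers and the lock, form the set $J$ of *internal sorts*. Sorts in $I$ carry only sorts in $I$, and likewise for $J$.

For $x$ of sort $s$, define
$$\begin{aligned}
H(h,x)&={*h}?().g_s!\langle x\rangle,\\
\mathsf{open}\ h\ \mathsf{as}\ x\ \mathsf{in}\ T&=l?().\big(h!\langle\rangle\mid g_s?(x).(l!\langle\rangle\mid T)\big).
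\end{aligned}$$
Thus a signal on a handle deposits the underlying name in a register, and the lock keeps different openings apart. On tuples, $H$ is a parallel composition and $\mathsf{open}$ is nested from left to right.

**Definition 3.3 (Library and Wrapper).** The library $\mathsf{Lib}$ is the parallel composition, over $s\in\Lambda$, of
$$\begin{aligned}
&{*\mathit{out}_s}?(h,\mathbf h,k).\ \mathsf{open}\ (h,\mathbf h)\ \mathsf{as}\ (x,\mathbf y)\ \mathsf{in}\ \ x!\langle\mathbf y\rangle.k!\langle\rangle,\\
&{*\mathit{in}_s}?(h,k).\ \mathsf{open}\ h\ \mathsf{as}\ x\ \mathsf{in}\ \ x?(\mathbf y).(\nu\mathbf h)\big(H(\mathbf h,\mathbf y)\mid k!\langle\mathbf h\rangle\big),\\
&{*\mathit{new}_s}?(k).(\nu x)(\nu h)\big(H(h,x)\mid k!\langle h\rangle\big),
\end{aligned}$$
where $x$ has sort $s$ and $\mathbf y$ has sorts $\mathrm{ob}(s)$. The wrapper is
$$K[\cdot]=(\nu N)(\nu\mathbf g)(\nu l)\Big([\cdot]\mid l!\langle\rangle\mid\mathsf{Lib}\mid\prod_{x\in N}H(\hat x,x)\Big).$$
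We write $\mathbf i$ for the free names of $K$. These are the service names and the handles $\hat x$ with $x\in N$.

Apart from the management of handles, the first two lines of the library are trios.

**Definition 3.4 (Encoding).** $[\![P]\!]=\mathcal S(K[P])$.

So $[\![P]\!]$ is the asynchronous process $W[\mathcal S(P)]$, where the context $W=\mathcal S(K)$ depends only on $\Lambda$ and $N$.

**Proposition 3.5 (Operational Correspondence).** If $P\longrightarrow P'$, then $[\![P]\!]\longrightarrow^+[\![P']\!]$. If $[\![P]\!]\Longrightarrow T$, then $P\Longrightarrow P'$ and $T\Longrightarrow\equiv[\![P']\!]$ for some $P'$. If $[\![P]\!]$ diverges, then so does $P$.

*Proof.* Outside its hole, $K$ has a single unguarded output, on $l$, and its unguarded inputs are on $\mathbf i$. None of these names occurs in $P$. So the reducts of $K[P]$ are, up to $\equiv$, the processes $K[P']$ with $P\longrightarrow P'$. Apply Lemma 3.2. ∎

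The next lemma accounts for all observers that violate the protocol.

**Lemma 3.6 (Target Contexts Are Source Contexts).** Let $K^\flat=\mathcal S_I(K)$. For every monadic context $D$, the context $D[K^\flat[\cdot]]$ is well-sorted, and
$$D\big[[\![P]\!]\big]\approx D\big[K^\flat[P]\big].$$

*Proof.* Interface names carry only interface names. After slicing, all of them have sort $\mathsf u$ and are used monadically. Internal names carry only internal names and are untouched. Hence $K^\flat$ is well-sorted and its free names have sort $\mathsf u$, so it fits into any monadic $D$.

The process $U=D[K^\flat[P]]$ has no free internal name. The map $\mathcal S_J$ leaves $D$ unchanged and slices exactly those prefixes of $K[P]$ that $\mathcal S_I$ left alone. Therefore $\mathcal S_J(U)=D[[\![P]\!]]$, and Lemma 3.2(4) applies. ∎

### 3.4 The Breakdown Function

An observer may use sorts outside $\Lambda$, so we extend the hat notation. Put $\hat{\mathsf u}=\mathsf u$, and $\hat x=x$ for names of sort $\mathsf u$. For any other sort $t\notin\Lambda$, let $\hat t$ be a new sort that carries the hatted sorts of $\mathrm{ob}(t)$. For $x$ of sort $t$, let $\hat x$ be a new name of sort $\hat t$.

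**Definition 3.7 (Breakdown).** If $v$ has sort $s\in\Lambda$, let
$$\begin{aligned}
\mathcal B(v!\langle\mathbf v\rangle.R)&=(\nu k)\big(\mathit{out}_s!\langle\hat v,\hat{\mathbf v},k\rangle\mid k?().\mathcal B(R)\big),\\
\mathcal B(v?(\mathbf z).R)&=(\nu k)\big(\mathit{in}_s!\langle\hat v,k\rangle\mid k?(\hat{\mathbf z}).\mathcal B(R)\big),\\
\mathcal B((\nu v)R)&=(\nu k)\big(\mathit{new}_s!\langle k\rangle\mid k?(\hat v).\mathcal B(R)\big).
\end{aligned}$$
In all other cases $\mathcal B$ is homomorphic and replaces each name $x$ by $\hat x$.

**Example 3.8.** Let $x$ have sort $s\in\Lambda$ and $o$ have sort $\mathsf u$. The observer $x?(z).x?(z').o!\langle o\rangle$ breaks down into
$$(\nu k)\Big(\mathit{in}_s!\langle\hat x,k\rangle\mid k?(\hat z).(\nu k')\big(\mathit{in}_s!\langle\hat x,k'\rangle\mid k'?(\hat z').o!\langle o\rangle\big)\Big).$$
A hostile observer could instead send both requests at once and ignore the replies. That merely places two inputs on $x$ beside the source process. The library completes both handshakes, so the attack from §1 no longer works. ◁

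We can now state the results of this section.

**Theorem 3.9 (Correctness of the Breakdown).** Let $P$ be a $\Lambda$-process with $\mathrm{fn}(P)\subseteq N$. Let every free name of $R$ lie in $N$ or have sort $\mathsf u$. Then
$$(\nu N)(P\mid R)\approx(\nu\mathbf i)\big(K[P]\mid\mathcal B(R)\big).$$

*Proof.* By reading each call to the library as the prefix that issued it. See Appendix A.3. ∎

**Theorem 3.10 (Full Abstraction for Barbed Equivalence).** For $\Lambda$-processes $P,Q$ with free names in $N$, the following are equivalent:

1. $P\simeq Q$;
2. $[\![P]\!]\simeq_m[\![Q]\!]$;
3. $[\![P]\!]\simeq_a[\![Q]\!]$.

*Proof.* (1)⇒(2). Let $O$ be monadic. By Lemma 3.6,
$$[\![P]\!]\mid O\ \approx\ K^\flat[P]\mid O\ \equiv\ (\nu N)(\nu\mathbf g)(\nu l)(P\mid R)$$
for a well-sorted $R$ that does not depend on $P$. The same holds for $Q$. By (1) we have $P\mid R\approx Q\mid R$, and restriction preserves $\approx$.

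(2)⇒(3) is immediate from the definitions.

(3)⇒(1). Let $R_0$ be any observer. By replacing its sorts outside $\Lambda$ with fresh copies, we may assume that it uses neither $\mathsf u$ nor any sort introduced for the wrapper. Let $\mathbf x$ list $N\cup\mathrm{fn}(R_0)$, and put
$$R=(\nu\,\mathbf x\setminus N)\big(R_0\mid\mathsf{Pr}(\mathbf x)\big),\qquad O=\mathcal S(\mathcal B(R)).$$
The process $O$ is asynchronous by Lemma 2.2(2). Theorem 3.9 and Lemma 3.2(4) give
$$(\nu\mathbf x)\big(P\mid R_0\mid\mathsf{Pr}(\mathbf x)\big)\equiv(\nu N)(P\mid R)\approx(\nu\mathbf i)\big(K[P]\mid\mathcal B(R)\big)\approx(\nu\mathbf i)\big([\![P]\!]\mid O\big),$$
and likewise for $Q$. By (3), the two rightmost processes are related by $\approx_o$. Lemma 2.2(3) then yields $P\mid R_0\approx Q\mid R_0$. ∎

### 3.5 Extension: Barbed Congruence

A general context can copy a process and instantiate its free names. We extend the wrapper so that the observer can do this too.

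Let $\mathbf x$ list $N$. Take a name $a$ of a new sort that carries the sorts of $\mathbf x$. Add $a$ to $N$ and its sort to $\Lambda$. For $P$ over the original $\Lambda$ and $N$, put
$$P^\circ={*a}?(\mathbf x).P\mid a!\langle\mathbf x\rangle,\qquad [\![P]\!]^c=[\![P^\circ]\!].$$
Again, $[\![P]\!]^c$ is $\mathcal S(P)$ inside a fixed context. After one step, $P^\circ$ runs $P$ beside an idle server, so Proposition 3.5 describes the reductions of $[\![P]\!]^c$.

**Theorem 3.11 (Full Abstraction for Barbed Congruence).** The following are equivalent:

1. $P\cong Q$;
2. $[\![P]\!]^c\cong_m[\![Q]\!]^c$;
3. $[\![P]\!]^c\cong_a[\![Q]\!]^c$.

*Proof.* For monadic $D$, the expression $D[K^\flat[[\cdot]^\circ]]$ is a well-sorted context. So (1)⇒(2) follows from Lemma 3.6. The implication (2)⇒(3) is immediate.

Assume (3). Then $P^\circ\simeq Q^\circ$ by Theorem 3.10. Let $C$ be a context, which we may assume does not mention $a$. Choose a sort-preserving permutation $\rho$ of names that fixes $a$ and makes the free names of $R=C[a!\langle\mathbf x\rangle]\rho$ disjoint from $\mathbf x$. By Lemma 2.3,
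$$(\nu a)(\nu\mathbf x)(P^\circ\mid R)\equiv(\nu a)\big({*a}?(\mathbf x).P\mid(\nu\mathbf x)a!\langle\mathbf x\rangle\mid R\big)\approx(\nu\mathbf x)P\mid C[P]\rho .$$
The last process is barbed bisimilar to $C[P]\rho$, because $(\nu\mathbf x)P$ has no free names. The same holds for $Q$. Thus $C[P]\rho\approx C[Q]\rho$, and so $C[P]\approx C[Q]$. ∎

**Remark 3.12 (Monadic Source).** The untyped synchronous calculus is the case $\Lambda=\{\mathsf m\}$ with $\mathrm{ob}(\mathsf m)=(\mathsf m)$. For its processes, our sorted contexts are no stronger than untyped monadic ones.

Indeed, given a context $C$ that does not use $\mathsf u$, let $C'=(\nu\mathbf x)(C\mid\mathsf{Pr}(\mathbf x))$, where $\mathbf x$ lists the free names of $C[P]$ and $C[Q]$. Let $X$ contain all sorts except $\mathsf m$ and $\mathsf u$. Then $\mathcal S_X(C')$ has only unary prefixes, and $\mathcal S_X(C')[P]\approx C'[P]$ by Lemma 3.2(4). If this monadic context does not separate $P$ from $Q$, then by Lemma 2.2 neither does $C$. The argument also applies to parallel observers. Hence both theorems hold for the source calculus of [6] with its own contexts.

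## 4 Homomorphic Encodings Are Not Fully Abstract

### 4.1 Key Ideas

Our encoding is homomorphic only underneath the wrapper. We now show that no choice of protocol gives a fully abstract encoding that is homomorphic throughout. It suffices to take the monadic synchronous calculus as the source.

In the manner of Gorla [12], we add inert success constants $\checkmark_1$ and $\checkmark_2$ to both calculi. For a set $V$ of these constants, $P\Downarrow V$ means that $P$ reduces to a process in which all members of $V$ are unguarded.

**Definition 4.1 (Homomorphic Encoding).** A map $\mathcal E$ from monadic to asynchronous processes is a *homomorphic encoding* if:

- **(H1)** $\mathcal E(P\mid Q)\equiv\mathcal E(P)\mid\mathcal E(Q)$.
- **(H2)** For every prefix $\alpha$ and finite set $G$ of names, there is an asynchronous context $C$ such that $\mathcal E(\alpha.P)\equiv C[\mathcal E(P)]$ whenever $\mathrm{fn}(P)=G$.
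- **(H3)** At least one of the following holds.
  - (a) For all $P$ and $V$, we have $P\Downarrow V$ iff $\mathcal E(P)\Downarrow V$.
  - (b) This holds for $V=\{\checkmark_1\}$. Moreover, the context $C$ in (H2) binds no free name of $\mathcal E(P)$ when $\alpha$ binds no free name of $P$.

The encodings in [6, 15], and $\mathcal S$ itself, have this shape. We assume nothing about operational correspondence, divergence, or renaming.

Asynchronous processes $T,T'$ are *may equivalent* if $T\mid O\Downarrow\omega!$ exactly when $T'\mid O\Downarrow\omega!$, for every asynchronous $O$ and name $\omega$. Both $\simeq_a$ and $\cong_a$ imply may equivalence.

The idea of the proof is that, in any handshake, one party must commit before it may run its continuation. Two parties in parallel can commit twice. If the equation from §1 is preserved, a single prefix must imitate them while its continuation is still blocked. To find the first commitment in an unknown protocol, we minimize the number of times that communication changes direction.

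### 4.2 Traces

Only reachability matters in this section. We therefore work with *solutions*, that is, multisets of components. A *step* is a heating step or a reaction, and heating a restriction generates a name never used before. Steps are preserved by substitution.

Without matching, an observer cannot recognize the names it receives. We therefore give every transmitted name a fresh alias, called a *port*. Fix a finite set $F$ of names, which also serve as the initial ports.

**Definition 4.2 (Traces).** A *view* $(M,\theta)$ consists of a solution $M$ and a finite map $\theta$ from ports to names, not necessarily injective. A view can silently perform any step of $M$. For $p\in\mathrm{dom}\,\theta$ and $q\notin\mathrm{dom}\,\theta$, it also has the transitions
$$\begin{aligned}
(M\uplus\{(\theta p)!\langle v\rangle\},\ \theta)&\xrightarrow{\ p!q\ }(M,\ \theta[q\mapsto v]),\\
(M,\ \theta)&\xrightarrow{\ p?q\ }(M\uplus\{(\theta p)!\langle v\rangle\},\ \theta[q\mapsto v])\qquad(v\text{ fresh}).
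\end{aligned}$$
A process $T$ with $\mathrm{fn}(T)\subseteq F$ *performs* the trace $\sigma$ if $(\{T\},\mathrm{id}_F)$ has a run with visible labels $\sigma$. The dual trace $\bar\sigma$ exchanges $!$ and $?$.

We shall mark the holes of contexts with further inert constants $\bullet,\bullet_1,\bullet_2$, which occur in no translation. The next three lemmas are proved in Appendix B.

**Lemma 4.3 (Testing).** May equivalent processes with free names in $F$ perform the same traces.

**Lemma 4.4 (Composition and Decomposition).** Let $T_0,T_1$ have free names in $F$, and let $V$ be a set of inert constants. The following are equivalent:

1. $T_0\mid T_1$ reaches a solution that contains all members of $V$.
2. For some $\sigma$, the processes $T_0$ and $T_1$ perform $\sigma$ and $\bar\sigma$, reaching solutions whose union contains all members of $V$.

Consider a run of $C[T]$, possibly with visible actions and with other processes in parallel. The hole is *released* when a copy of $T$ originating from the hole becomes a component, possibly under a substitution.

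**Lemma 4.5 (Replay).** Up to and including the first release, a run of $C[T]$ can be replayed with any $T'$ in place of $T$. If $T$ is an inert constant, the whole run can be replayed, and each released copy becomes a substitution instance of $T'$.

### 4.3 The Impossibility Result

Fix distinct names $x,y,z,e$, and let $Z=(\nu d)\,d?(w).(x!\langle y\rangle\mid e!\langle y\rangle)$. This process is inactive. Its only purpose is to give all continuations below the same free names $\{x,y,e\}$.

**Theorem 4.6.** Let $\mathcal E$ be a homomorphic encoding. For some $\alpha\in\{x!\langle y\rangle,\ x?(z)\}$ and some $k\ge1$, the translations of
$$(\alpha.Z)^{k+1}\qquad\text{and}\qquad\alpha.\big((\alpha.Z)^k\mid Z\big)\tag{1}$$
are not may equivalent.

*Proof.* Suppose that they are may equivalent for both prefixes and all $k\geq 1$. Write $\bar\alpha$ for the prefix other than $\alpha$. Let $C_\alpha$ be the context given by (H2) for $\alpha$ and $\{x,y,e\}$, and put $A_\alpha[\cdot]=C_\alpha[\,\cdot\mid\mathcal E(Z)]$. By (H1) and (H2),
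$$\mathcal E(\alpha.Z)\equiv A_\alpha[\mathbf 0],\qquad \mathcal E(\alpha.(P\mid Z))\equiv A_\alpha[\mathcal E(P)]\quad\text{if }\mathrm{fn}(P)\subseteq\{x,y,e\}.$$
Let $F$ contain the free names of both processes $A_\alpha[\mathbf 0]$. Our supposition and Lemma 4.3 give:
$$A_\alpha[\mathbf 0]^{k+1}\ \text{ and }\ A_\alpha\big[A_\alpha[\mathbf 0]^k\big]\ \text{ perform the same traces.}\tag{2}$$

Call $(\alpha,n,m,\sigma)$, with $n,m\ge1$, a *firing* if both of the following hold:

- $A_\alpha[\bullet]^n$ performs $\sigma$ and reaches a solution containing $\bullet$;
- $A_{\bar\alpha}[\mathbf 0]^m$ performs $\bar\sigma$.

A *block* of $\sigma$ is a maximal nonempty segment consisting only of inputs or only of outputs. The *rank* of the firing is the number of blocks of $\sigma$.

*Step 1: a firing exists.* Take either $\alpha$. By (H3), the process $A_\alpha[\mathcal E(\checkmark_1)]\mid A_{\bar\alpha}[\mathbf 0]$ reaches $\checkmark_1$, whereas $A_\alpha[\mathbf 0]\mid A_{\bar\alpha}[\mathbf 0]$ does not. By Lemma 4.5, the successful run must release the hole of $A_\alpha$. So $A_\alpha[\bullet]\mid A_{\bar\alpha}[\mathbf 0]$ reaches $\bullet$, and Lemma 4.4 provides a firing.

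*Step 2: final outputs can be dropped.* Suppose the trace of a firing ends with a block of outputs. Replay the run without these outputs, leaving the messages in the solution. The constant $\bullet$ is still reached, and the partner performs the shorter dual trace because traces are closed under prefixes. This is a firing of smaller rank.

Now choose a firing $(\alpha,n,m,\sigma)$ of least rank $r$, over both choices of $\alpha$. Let $\sigma_1,\dots,\sigma_r$ be its blocks. If $r>0$, then $\sigma_r$ consists of inputs.

*Step 3: doubling preserves the number of blocks.* Take a second copy of both runs, with new names and ports outside $F$. Let its trace be $\sigma'_1\cdots\sigma'_r$. Adding components and ports to a view disables no transition, so the two copies can be interleaved block by block. The trace
$$\tau=\sigma_1\sigma_1'\,\sigma_2\sigma_2'\cdots\sigma_r\sigma_r'$$
has $r$ blocks. The process $A_\alpha[\bullet_1]^n\mid A_\alpha[\bullet_2]^n$ performs $\tau$ and reaches a solution containing both $\bullet_1$ and $\bullet_2$. The process $A_{\bar\alpha}[\mathbf 0]^{2m}$ performs $\bar\tau$.

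*Step 4: one partner suffices.* By (2), the process $A_{\bar\alpha}[A_{\bar\alpha}[\mathbf 0]^{2m-1}]$ performs $\bar\tau$. Take such a run that stops at its last visible action, or the empty run if $r=0$. We claim that it does not release the outer hole.

Otherwise $r>0$, and the first release occurs after some prefix $\eta$ of $\bar\tau$. By Lemma 4.5, $A_{\bar\alpha}[\bullet]$ performs $\eta$ and reaches $\bullet$. Also, $A_\alpha[\mathbf 0]^{2n}$ performs $\bar\eta$, which is a prefix of $\tau$. Thus $(\bar\alpha,1,2n,\eta)$ is a firing. Either $\eta$ has fewer than $r$ blocks, or it ends inside the last block of $\bar\tau$, which consists of outputs. In the second case Step 2 lowers the rank. Both cases contradict the choice of $r$.

By Lemma 4.5 again, the single process $A_{\bar\alpha}[\mathbf 0]$ performs $\bar\tau$. By Lemma 4.4,
$$A_\alpha[\bullet_1]^n\mid A_\alpha[\bullet_2]^n\mid A_{\bar\alpha}[\mathbf 0]\quad\text{reaches a solution containing }\bullet_1\text{ and }\bullet_2.\tag{3}$$

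*Step 5: the contradiction.* Under (H3a), consider
$$U=(\alpha.(\checkmark_1\mid Z))^n\mid(\alpha.(\checkmark_2\mid Z))^n\mid\bar\alpha.Z .$$
It can react only once, so it cannot reach both constants. Replaying (3), however, $\mathcal E(U)$ releases an instance of $\mathcal E(\checkmark_1)$ and an instance of $\mathcal E(\checkmark_2)$. Each of these reaches its constant, by (H3a) and because steps are preserved by substitution. Hence $\mathcal E(U)\Downarrow\{\checkmark_1,\checkmark_2\}$, contradicting (H3a).

Under (H3b), consider instead
$$U=(\alpha.(e!\langle y\rangle\mid Z))^{2n}\mid\bar\alpha.Z\mid e?(w).e?(w').\checkmark_1 .$$
It can produce only one output on $e$, so it cannot succeed. Replaying (3), $\mathcal E(U)$ releases two copies of $\mathcal E(e!\langle y\rangle)$. No substitution affects them, because $C_\alpha$ binds none of their free names. Together with the last component, they form the translation of $e!\langle y\rangle\mid e!\langle y\rangle\mid e?(w).e?(w').\checkmark_1$, which succeeds. This contradicts (H3b). ∎

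Under every substitution, each process in (1) can perform the action of $\alpha$ exactly $k+1$ times in succession, and can do nothing else. The two are therefore *strongly congruent*, meaning strongly bisimilar under all substitutions. Strong congruence implies barbed congruence [25].

**Corollary 4.7.** No homomorphic encoding is fully abstract for a source equivalence that contains strong congruence and a target equivalence contained in may equivalence. In particular, none is fully abstract for weak barbed congruence, for weak barbed equivalence, or for may equivalence.

## 5 Related Work

The breakdown of §3.4 comes from Arslanagić et al. [1], and through them from Parrow [21]. Our handle servers are related to the servers that store recursively typed names in [1]. That work decomposes the program and proves that typability is preserved. We decompose the observer and share one set of trios among all observers. We use the idea of [1], but none of its theorems.

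The closest full abstraction results are those that constrain the target. Yoshida [26] and Quaglia and Walker [24] type the monadic contexts for Milner's encoding. Quaglia and Walker [23] do the same for a polyadic variant of Boudol's encoding. Du et al. [8] use a proper subcalculus of the asynchronous π-calculus. Van Glabbeek et al. [11] establish strong validity criteria for the classical encodings and record their failure of full abstraction. Theorems 3.10 and 3.11 remove the constraints on contexts, at the cost of a wrapper. Corollary 4.7 shows that an encoding must give up part of the classical shape to do so.

Protecting a translation with an outer context is an idea of Fournet and Gonthier [9]. Their firewalls give fully abstract encodings between the join-calculus and the asynchronous π-calculus, both of which are asynchronous. Biernacka et al. [3] use hidden names and an explicit testing interface to encode λ-calculi fully abstractly. Our handles are seals in the sense of Morris [19]. Opening them through a shared private register is a known pattern in object-capability programming [17].

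On the negative side, Palamidessi's separation [20] depends on mixed choice, which we do not use. Cacciagrano et al. [7] prove that encodings of output prefixes, under general conditions, cannot preserve must testing. Their observers are translated, whereas ours are arbitrary, and our separation already holds for may testing. The equations (1) are, up to inactive components, instances of the distribution law studied by Hirschkoff and Pous [14]. The observers in Lemma 4.3 follow the trace theory of Boreale et al. [5]. Ports play the role of the equators of Honda and Yoshida [16] and the links of Boreale [4]. Minimizing the number of rounds is familiar from the coordinated attack problem.

## 6 Concluding Remarks

Synchronous polyadic communication has a fully abstract encoding into the untyped asynchronous π-calculus, given by a homomorphic translation inside a fixed wrapper. It has no fully abstract homomorphic encoding.

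For expressiveness, this shows that the familiar counterexamples to the classical encodings reflect a general obstruction: every homomorphic protocol fails on an equation of the same kind. For compilation, it shows that code using a classical handshake can safely run beside untyped code, provided that the handshake channels stay private and all access goes through a library of trios.

Our results have limits. The wrapper encloses the whole process, depends on its free names and sorts, and uses one lock to open handles. We have not settled whether full abstraction is possible without a wrapper when parallel composition is translated by a mediating context, as [12] allows. Theorem 4.6 also relies on the target being asynchronous, so it does not rule out a homomorphic, fully abstract encoding of polyadic into monadic synchronous communication.

## A Appendix to §2 and §3

All relations below are taken up to $\equiv$.

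### A.1 Auxiliary Results

*Proof of Lemma 2.2.* Take distinct names $o,o',o_j,o_j'$ of sort $\mathsf u$, and write $\bar o$ for $o!\langle o\rangle$. With $x_j$ ranging over $\mathbf x$, let
$$\mathsf{Pr}(\mathbf x)=(\nu d)\Big(d!\langle\rangle\mid d?().\bar o\mid d?().\bar o'\mid\prod_j d?().x_j?(\mathbf z).\bar o_j\mid\prod_j d?().(\nu\mathbf z)x_j!\langle\mathbf z\rangle.\bar o_j'\Big).$$
Items 1 and 2 are clear. Write $U^+$ for $(\nu\mathbf x)(U\mid\mathsf{Pr}(\mathbf x))$. We show that the pairs $(U,V)$ with free names in $\mathbf x$ and $U^+\approx_o V^+$ form a barbed bisimulation.

A derivative of $V^+$ satisfies both $\Downarrow o!$ and $\Downarrow o'!$ exactly when no reaction on $d$ has occurred. In that case it has the form $V'^+$ with $V\Longrightarrow V'$. So if $U\longrightarrow U'$, the answer to $U^+\longrightarrow U'^+$ must have this form.

For barbs, note that $U^+\Downarrow o_j!$ iff $U\Downarrow x_j!$, and $U^+\Downarrow o_j'!$ iff $U\Downarrow x_j?$. The same holds for $V$. ∎

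*Proof of Lemma 2.3.* Relate all pairs of the stated form. A reduction of the left-hand side is of one of two kinds. It may be a call on $a$, which replaces an unguarded $a!\langle\mathbf y\rangle$ by $P\{\mathbf y/\mathbf x\}$ and leaves $V^\dagger$ unchanged. Or it is a reduction of $V$, which $V^\dagger$ mirrors because the replacement commutes with substitution. Every barb of the left-hand side is a barb of $V^\dagger$.

Conversely, the left-hand side can follow any sequence of heating steps of $V^\dagger$, performing a call whenever the component concerned is an output on $a$. It can therefore expose the prefixes involved in any reduction or barb of $V^\dagger$. ∎

### A.2 Proof of Lemma 3.2

The map $\mathcal S_X$ commutes with sort-preserving substitutions. Let $x$ have a sort in $X$ and arity $n$. The reaction between $\mathcal S_X(x!\langle\mathbf y\rangle.P)$ and $\mathcal S_X(x?(\mathbf z).Q)$ produces
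$$(\nu c)(\nu r)\big(\mathsf{Snd}(\mathbf y;\mathcal S_X(P))\mid\mathsf{Rcv}(\mathbf z;\mathcal S_X(Q))\big).$$
The first $2n$ reductions of this term are uniquely determined and alternate between $c$ and $r$. They lead to
$$(\nu c)(\nu r)\big(c?(r').\mathcal S_X(P)\mid c!\langle r\rangle\big)\ \mid\ \mathcal S_X(Q\{\mathbf y/\mathbf z\}).$$
One more reduction turns the left factor into $\mathcal S_X(P)$.

Call the terms obtained after fewer than $2n$ of these reductions *sessions*, with *reading* $P\mid Q\{\mathbf y/\mathbf z\}$. The left factor above is also a session, with reading $P$. All unguarded prefixes of a session are on its own restricted names $c$ and $r$, so it interacts with nothing else.

A *configuration* is a term $T=(\nu\mathbf n)(T_1\mid\dots\mid T_j)$ in which each $T_i$ is a session or has the form $\mathcal S_X(U_i)$. The reading of $\mathcal S_X(U_i)$ is $U_i$. The reading $\lfloor T\rfloor$ is the parallel composition of the readings under $(\nu\mathbf n)$, and we require it to be well-sorted.

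If $U_i$ is not prefixed, heating $\mathcal S_X(U_i)$ corresponds to heating $U_i$. If $U_i$ is a sliced output, the input on its private name $c$ has no partner until the message carrying $c$ is received. Hence every reduction of $T$ is one of the following.

- A step within a session. The reading is unchanged, and the session is one step closer to completion.
- A reaction between $\mathcal S_X(x!\langle\mathbf y\rangle.P)$ and $\mathcal S_X(x?(\mathbf z).Q)$. Both prefixes are sliced or neither is, since they have the same subject. The result is a configuration, and the reading makes the corresponding reduction.

Completing all sessions gives $T\Longrightarrow\equiv\mathcal S_X(\lfloor T\rfloor)$. Item 1 follows by heating, reacting, and completing the resulting session. Item 2 follows from the classification and completion. Item 3 holds because only finitely many session steps can occur between two reductions of the reading.

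For item 4, relate each configuration $T$ that has no free name of a sort in $X$ to $\lfloor T\rfloor$. Reductions of $T$ are matched as above. Reductions of $\lfloor T\rfloor$ are matched by completion followed by item 1. Prefixes on free names are not sliced. So every barb of $T$ is a barb of $\lfloor T\rfloor$, and every barb of $\lfloor T\rfloor$ appears after completion. ∎

### A.3 Proof of Theorem 3.9

Let $\theta$ be a finite sort-preserving map between names with sorts in $\Lambda$. It records that $\hat v$ is a handle for $\theta v$. We apply $\theta$ to processes as a substitution. A *configuration* is a process
$$M=(\nu\mathbf n)\Big(\mathsf{Lib}\mid\prod_{v\in\mathrm{dom}\,\theta}H(\hat v,\theta v)\mid L\mid M_1\mid\dots\mid M_j\Big)$$
whose free names have sort $\mathsf u$. Each $M_i$ has one of the four forms below. Every handle free in $M_i$ is $\hat v$ for some $v\in\mathrm{dom}\,\theta$.

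- A *native* is a $\Lambda$-process $Q$. Its reading is $Q$.
- A *client* is a process $\mathcal B(R)$. Its reading is $R\theta$.
- A *call* belongs to a process $R=v!\langle\mathbf v\rangle.R'$ or $R=v?(\mathbf z).R'$, where $v$ has a sort in $\Lambda$. Its reading is $R\theta$. It has the form $(\nu k)(Y\mid k?(\hat{\mathbf z}).\mathcal B(R'))$, with $\mathbf z$ empty for an output. Here $Y$ is a stage of the corresponding library body, as described below.
- A *return* is a process $(\nu k)(k!\langle\hat{\mathbf v}\rangle\mid k?(\hat{\mathbf z}).\mathcal B(R'))$. Its reading is $R'\{\mathbf v/\mathbf z\}\theta$.

In a call, each handle $\hat w$ that has already been opened has yielded $\theta w$. If $\hat w$ is the next handle to be opened and $s$ is the sort of $w$, then $Y$ is one of
$$l?().(\hat w!\langle\rangle\mid Y'),\qquad \hat w!\langle\rangle\mid Y',\qquad g_s!\langle\theta w\rangle\mid Y',$$
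where $Y'=g_s?(x).(l!\langle\rangle\mid\cdots)$ is the rest of the body. In the last two stages the call is *busy*. When all handles are open, the call is *ready*: $Y$ begins with the output $(\theta v)!\langle\theta\mathbf v\rangle$ or with an input on $\theta v$.

We require that either no call is busy and $L=l!\langle\rangle$, or exactly one call is busy and $L=\mathbf 0$.

The reading $\lfloor M\rfloor$ is the parallel composition of the readings, with the corresponding names restricted. The right-hand side of the theorem is a configuration with $\theta=\mathrm{id}_N$, one native $P$, and one client $\mathcal B(R)$. Its reading is the left-hand side. We show that the pairs $(M,\lfloor M\rfloor)$ generate a barbed bisimulation.

*Reductions of $M$.* Heating a native, or a client whose outermost operator is translated homomorphically, preserves configurations and their readings. Clients never use handles, registers, or the lock as subjects. Each propagator is private to its client, call, or return. After heating, only the following reactions are therefore possible.

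1. A client sends a request on $\mathit{out}_s$ or $\mathit{in}_s$ and becomes a call.
2. A client $\mathcal B((\nu z)R')$ sends a request on $\mathit{new}_s$ and becomes a return. The map $\theta$ is extended by $v\mapsto x$, with $v$ fresh and $x$ fresh and restricted.
3. A call takes the lock, signals its next handle $\hat w$, or reads a register. The signal can reach only $H(\hat w,\theta w)$. Since just one call is busy, there is no other signal, register message, or unguarded register input. The call therefore obtains $\theta w$, and it then restores the lock.
4. A return reacts on its propagator and becomes a client.
5. Two parts, each a native or a ready call, react on a name with a sort in $\Lambda$. Natives remain natives and calls become returns. If a call receives $\mathbf y$, its new handles extend $\theta$ by $\mathbf v\mapsto\mathbf y$, with $\mathbf v$ fresh.
6. Two clients react on a name $\hat w$, where $w$ has a sort outside $\Lambda$. They remain clients, because $\mathcal B$ commutes with substitution.

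In cases 1–4 the reading is unchanged up to $\equiv$. In cases 5 and 6 it makes the corresponding reduction.

*Reductions of $\lfloor M\rfloor$.* Such a reduction consists of heating steps and a reaction. The configuration follows each heating step as follows. A return first becomes a client by case 4. Natives and clients then take the same heating step, except that a client handles a restriction with a sort in $\Lambda$ by cases 2 and 4. Calls have prefixed readings and need no heating. We thus reach a configuration in which the two reacting prefixes are the readings of two parts, which we may assume are not returns.

If their subject has a sort outside $\Lambda$, both parts are clients, and case 6 applies. Otherwise, any client among them becomes a call by case 1. The busy call, if there is one, finishes its current opening and restores the lock. Each call among the two parts can then open its remaining handles and become ready. Case 5 gives the required reaction.

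*Barbs.* Prefixes on free names have subjects of sort $\mathsf u$, so they can be unguarded only in clients, where $\mathcal B$ preserves them. Hence every barb of $M$ is a barb of $\lfloor M\rfloor$. Conversely, a barb of $\lfloor M\rfloor$ is exposed by heating, which $M$ follows as above. ∎

## B Appendix to §4

### B.1 Proof of Lemma 4.3

Choose a fresh name $\omega$. Treating ports as names, define
$$O_\epsilon=\omega!\langle\omega\rangle,\qquad O_{p!q\cdot\sigma}=p?(q).O_\sigma,\qquad O_{p?q\cdot\sigma}=(\nu q)\big(p!\langle q\rangle\mid O_\sigma\big).$$
We show that $T$ performs $\sigma$ iff $T\mid O_\sigma\Downarrow\omega!$, which proves the lemma.

The observer has a single thread of control. Count each message that it emits as part of the solution of $T$. Between two actions of the observer, the whole solution then has the form $M\uplus\{O_{\sigma_2}\theta\}$, where $\sigma=\sigma_1\sigma_2$ and $T$ reaches the view $(M,\theta)$ by performing $\sigma_1$.

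Indeed, steps within $M$ are silent transitions of the view. The observer's input $p?(q)$ removes a message on $\theta p$ and binds $q$ to its content, which is exactly the transition $p!q$. Heating $(\nu q)(p!\langle q\rangle\mid O)$ adds a message on $\theta p$ carrying a fresh name, which is exactly $p?q$. This correspondence holds in both directions, and $\omega$ is exposed precisely when $\sigma_2$ is empty. ∎

### B.2 Proof of Lemma 4.4

In both directions we maintain views $(M_0,\theta_0)$ and $(M_1,\theta_1)$ reached by dual traces, and a solution $L$ reached by $T_0\mid T_1$. We also maintain substitutions $\rho_j$, defined on the names used so far by side $j$, such that
$$L=M_0\rho_0\uplus M_1\rho_1\qquad\text{and}\qquad\rho_0\theta_0=\rho_1\theta_1 .\tag{4}$$
Initially, both substitutions are the identity on $F$. By (4), an inert constant is a component of $L$ iff it is a component of $M_0$ or $M_1$.

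A *transfer* is an output $p!q$ on one side, say side $0$, together with $p?q$ on the other. Side $0$ loses a message $(\theta_0p)!\langle v\rangle$, and side $1$ gains $(\theta_1p)!\langle v'\rangle$ with $v'$ fresh. Setting $\rho_1v'=\rho_0v$ preserves (4) and leaves $L$ unchanged.

(2)⇒(1). Interleave the two runs so that dual actions occur together, as transfers. Each silent step of $M_j$ gives a step of $L$ under $\rho_j$. If the step generates a fresh name, extend $\rho_j$ by mapping it to a fresh name of $L$.

(1)⇒(2). Form a graph whose vertices are the pairs $(j,n)$, where $n$ is a name used by side $j$. Each port $p$ gives an edge between $(0,\theta_0p)$ and $(1,\theta_1p)$. In addition to (4), we maintain:
$$(j,n)\text{ and }(j',n')\text{ are connected}\iff\rho_jn=\rho_{j'}n'.\tag{5}$$
This holds initially. A transfer preserves it, because the new vertex is attached to a vertex with the same image.

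A heating step of $L$ is performed on the side that holds the component concerned. If it generates a name, we add an isolated vertex with a fresh image.

A reaction of $L$ involves a message on some name $n$ in $M_j$ and an input on some name $n'$ in $M_{j'}$, with $\rho_jn=\rho_{j'}n'$. By (5), a path joins $(j,n)$ to $(j',n')$. Transfer the message along the edges of this path, one at a time. It ends on side $j'$ with subject $n'$, and its content still has the same image. It can now react there by a silent step, which produces the required successor of $L$. ∎

### B.3 Proof of Lemma 4.5

Mark the copies of $T$ that descend from the hole. A step or visible action inspects only the outermost operators of components. Otherwise, it only copies subterms or applies substitutions to them. Until a marked copy is itself a component, no transition inspects it. Induction on the run therefore gives the same transitions with $T'$ in place of $T$, choosing generated names to be fresh for $T'$.

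An inert constant takes part in no transition even after its release, so in that case the induction covers the whole run. ∎
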